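# Mixed integrals from least representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milman and Rotem proved that the integral of a quasi-sum of quasi-concave functions is a homogeneous polynomial with non-negative coefficients. Their proof is a reduction to Minkowski's theorem on mixed volumes. We prove the whole result, including Minkowski's theorem, in about a page, by giving each point its lexicographically least representation in terms of a fixed dense sequence. We also give a short proof of their Alexandrov inequality for $\alpha$-concave functions and correct its equality case.

## 1. Introduction

### The two theorems

A *body* is a non-empty compact convex subset of $\mathbb R^n$. We write $|K|$ for volume, $D$ for the Euclidean unit ball, and $\omega=|D|$.

Let $\mathrm{QC}$ be the class of upper semicontinuous quasi-concave functions $f:\mathbb R^n\to[0,1]$ that have maximum $1$ and tend to $0$ at infinity. Equivalently, $K_s(f)=\{f\ge s\}$ is a body for every $0<s\le1$. Following [MR1], put
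$$(f\oplus g)(x)=\sup_{y+z=x}\min\{f(y),g(z)\},\qquad (t\odot f)(x)=f(x/t)\ \ (t>0),\qquad 0\odot f=\mathbf 1_{\{0\}}.$$
The main theorem of [MR1], Theorem 10 there, is the following.

**Theorem A.** *For $f_1,\dots,f_m\in\mathrm{QC}$, the function*
$$F(t)=\int_{\mathbb R^n}(t_1\odot f_1)\oplus\cdots\oplus(t_m\odot f_m),\qquad t\in[0,\infty)^m,$$
*is a homogeneous polynomial of degree $n$ with non-negative coefficients.*

As in the original, coefficients may be infinite, and $0\cdot\infty=0$.

The normalized coefficients are the *mixed integrals* $V(f_{i_1},\dots,f_{i_n})$; see Section 3. Put $W_j(f)=V(f,\dots,f,\mathbf 1_D,\dots,\mathbf 1_D)$, with $j$ copies of $\mathbf 1_D$, and $W_j(K)=W_j(\mathbf 1_K)$.

For $-\infty<\alpha\le 0$ let $g(s)=(1-\alpha s)^{1/\alpha}$, read as $e^{-s}$ when $\alpha=0$, and let $g_\alpha(x)=g(|x|)$. A function $f\in\mathrm{QC}$ is *$\alpha$-concave* if $f=g\circ\varphi$ for a convex $\varphi:\mathbb R^n\to[0,\infty]$. The other principal result of [MR1], Theorem 18 there, is the inequality below.

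**Theorem B.** *Let $f=g\circ\varphi\in\mathrm{QC}$ be $\alpha$-concave, let $0\le k<l<n$ be integers, and assume $W_k(g_\alpha)<\infty$. Then*
$$\left(\frac{W_k(f)}{W_k(g_\alpha)}\right)^{1/(n-k)}\le\left(\frac{W_l(f)}{W_l(g_\alpha)}\right)^{1/(n-l)}.\tag{1}$$
*Equality holds if and only if one of the following holds:*

1. *There are a point $x_0$ and a closed Euclidean ball $B\ni0$ of positive radius such that $\{\varphi\le s\}=x_0+sB$ for all $s>0$.*
2. *$\dim\{f>0\}<n-l$, in which case both sides vanish.*

### Previous proofs

Milman and Rotem prove Theorem A in [MR2] by integrating Minkowski's theorem over level sets. The case of one function and a ball was found independently by Bobkov, Colesanti and Fragalà [BCF]. The integration is short, and we keep it. The difficulty lies in Minkowski's theorem, which is Theorem A for indicator functions. Its short proofs known to me are of three kinds.

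- **Facets** [S, §5.1]. Induct on the dimension for polytopes, using the faces of a Minkowski sum and the formula for volume in terms of facets. Then approximate general bodies and pass to the limit in the coefficients.
- **Jacobians** [G], [SvH, §2]. Parametrize a smooth body or its boundary by a gradient map, show that this map is a diffeomorphism, and change variables. Then use positivity of mixed discriminants, and approximate.
- **Mixed subdivisions** [Be], [HS], [DRS]. Construct a polyhedral subdivision of a sum of polytopes into direct sums, usually from the lower faces of a generic lifting. Then approximate.

The proof of (1) is sketched in [MR1] and given in [MR2] for $\alpha=0$. It replaces $f$ by a generalized rearrangement, using the classical Alexandrov inequality. The rearrangement must again be $\alpha$-concave, which calls for the Brunn–Minkowski inequality for $W_k$. The proof then expresses the $W_j$ as radial moments and applies a moment inequality of Bobkov [Bo, Lemma 4.2].

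### What is new

Our proof of Theorem A dissects a sum of *arbitrary* bodies, up to a null set, into countably many cells whose volumes are monomials. The dissection comes from a disjoint form of Carathéodory's theorem for an infinite sequence of vectors. The proof uses only linear algebra, compactness and basic properties of Lebesgue measure. It needs no faces, induction on dimension, generic choices, differentiation or limits of polynomials.

The proof descends from the mixed subdivision approach. The vectors $(a,e_i)$ below are those of the Cayley trick [HRS], and for finitely many vectors our partition is the placing triangulation [DRS]. Lexicographically least representations are used for sumsets in [NR]. The simplification is that a partition suffices, with no polyhedral complex, and that it can be built directly on an infinite dense sequence. This removes both the polyhedral theory and the passage from polytopes to bodies.

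Our proof of Theorem B retains one ingredient of the earlier proof, the classical Alexandrov inequality for bodies. The rearrangement, the Brunn–Minkowski inequality for $W_k$, the radial computation and the moment lemma are replaced by one pointwise inequality, of the single-crossing type familiar from moment comparisons.

The equality statement is also corrected. In [MR1], equality is said to hold only for $f=\lambda\odot g_\alpha$ with $\lambda\ge0$. That list is incomplete even up to translation, since the ball $B$ need not be centred at $0$.

## 2. Proof of Theorem A

We use the fact that a convex set $X$ is measurable and has the same volume as its closure. Indeed, either $X$ lies in a hyperplane, or we may assume that $0$ is interior to $X$, and then $\theta\overline X\subset X\subset\overline X$ for all $0<\theta<1$.

### Step 1. Partitioning a cone

**Lemma.** *Let $v_1,v_2,\dots$ be vectors on which some linear functional is identically $1$. Let $C$ be the set of their finite non-negative combinations. For finite $S\subset\mathbb N$ put*
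$$C_S=\Big\{\sum_{j\in S}\lambda_jv_j:\ \lambda_j>0\text{ for all }j\in S\Big\}.$$
*Then $C$ is a disjoint union $\bigsqcup_{S\in\mathcal S}C_S$, where $(v_j)_{j\in S}$ is linearly independent for each $S\in\mathcal S$.*

*Proof.* A *representation* of $y\in C$ is a finitely supported sequence $\lambda\ge0$ with $\sum\lambda_jv_j=y$. Write $\lambda\prec\mu$ if $\lambda_j<\mu_j$ at the last index where the two sequences differ.

Every $y\in C$ has a least representation. For some $N$, its representations supported in $\{1,\dots,N\}$ form a non-empty compact set, and they precede all its other representations. On this set minimize $\lambda_N$, then $\lambda_{N-1}$, and so on.

*Being least depends only on the support.* Let $\lambda,\mu\ge0$ have the same support, and suppose that $\mu'\prec\mu$ represents the same vector as $\mu$. For small $\varepsilon>0$, the sequence
$$\lambda+\varepsilon(\mu'-\mu)$$
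is non-negative, represents the same vector as $\lambda$, and precedes $\lambda$. So if $\mu$ is not least, neither is $\lambda$.

Let $\mathcal S$ be the family of supports of least representations. For $S\in\mathcal S$, the set $C_S$ therefore consists exactly of the vectors whose least representation has support $S$. Hence these sets partition $C$.

Finally, let $\lambda$ be least with support $S$. If $\sum z_jv_j=0$ for some $z\ne0$ supported in $S$, then for small $\varepsilon$ both $\lambda\pm\varepsilon z$ represent the same vector as $\lambda$. One of them precedes $\lambda$, a contradiction. ∎

### Step 2. Slicing the cone

Let $K_1,\dots,K_m$ be bodies. Choose points $a_1,a_2,\dots$ with colours $c_1,c_2,\dots\in\{1,\dots,m\}$ so that $A_i=\{a_j:c_j=i\}$ is a dense subset of $K_i$. Repetitions are allowed. Apply the Lemma to
$$v_j=(a_j,e_{c_j})\in\mathbb R^n\times\mathbb R^m,$$
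where $e_1,\dots,e_m$ is the standard basis. The required functional is the sum of the last $m$ coordinates.

For $t\in(0,\infty)^m$, write $X(t)=\{x:(x,t)\in X\}$. The slice $C(t)=\sum t_i\operatorname{conv}A_i$ is convex and has closure $\sum t_iK_i$. Since $\mathcal S$ is countable,
$$\Big|\sum t_iK_i\Big|=\sum_{S\in\mathcal S}|C_S(t)|.\tag{2}$$

Fix $S\in\mathcal S$. If $S$ misses a colour, then $C_S(t)$ is empty. Otherwise
$$C_S(t)=t_1\Delta_1+\dots+t_m\Delta_m,$$
where $\Delta_i$ is the relatively open simplex with vertices $a_j$, for $j\in S$ of colour $i$.

Let $d_i=\dim\Delta_i$, and take the $d_i$ edge vectors issuing from one vertex of each $\Delta_i$. Together these vectors are linearly independent, because the $v_j$ with $j\in S$ are independent and $(a_j-a_{j'},0)=v_j-v_{j'}$ when $c_j=c_{j'}$.

If $\sum d_i<n$, then $C_S(t)$ is null. Otherwise the edge vectors form a basis of $\mathbb R^n$. The diagonal map that multiplies the edge vectors of $\Delta_i$ by $t_i$ sends $C_S(1,\dots,1)$ onto a translate of $C_S(t)$. Thus
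$$|C_S(t)|=|C_S(1,\dots,1)|\;t^d,\qquad t^d=t_1^{d_1}\cdots t_m^{d_m}.$$
Collecting terms in (2) gives Minkowski's theorem:
$$\Big|\sum t_iK_i\Big|=\sum_{d_1+\dots+d_m=n}b_d(K_1,\dots,K_m)\,t^d,\qquad b_d\ge0.\tag{3}$$
The $b_d$ are finite, since their sum is $|\sum K_i|$.

Formula (3) also holds when some $t_i$ vanish. To see this, translate so that $0\in K_i$ for all $i$. The bodies $\sum(t_i+\delta)K_i$ then decrease to $\sum t_iK_i$ as $\delta\downarrow0$.

### Step 3. Integrating

This step follows [MR2]. The integrand in Theorem A is
$$h(x)=\sup\Big\{\min_i f_i(x_i):\ \sum t_ix_i=x\Big\},\qquad \sup\emptyset=0.$$
For $0<s\le1$ we have
$$K_s(h)=\sum t_iK_s(f_i).\tag{4}$$
The inclusion $\supset$ is immediate. Conversely, if $h(x)\ge s$, then the sets
$$\Big\{(x_i)\in\prod_i K_{s'}(f_i):\ \sum t_ix_i=x\Big\},\qquad 0<s'<s,$$
are non-empty, compact and nested. A common point shows that $x\in\sum t_iK_s(f_i)$.

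By Tonelli's theorem, (4) and (3),
$$F(t)=\int_0^1|K_s(h)|\,ds=\sum_{d_1+\dots+d_m=n}t^d\int_0^1b_d\big(K_s(f_1),\dots,K_s(f_m)\big)\,ds.\tag{5}$$
The integrands on the right are measurable. Indeed, by interpolation each coefficient in (3) is a fixed linear combination of finitely many values of the polynomial, and each value $|\sum t_iK_s(f_i)|$ is monotone in $s$. This proves Theorem A. ∎

## 3. The coefficients

The proof of Theorem A is complete. For use in Theorem B, we now read off the standard properties of the coefficients from the same construction.

**Polarization.** Define $V(K_1,\dots,K_n)=b_{(1,\dots,1)}(K_1,\dots,K_n)/n!$. Let $P$ be the polynomial (3), and let $\widetilde P$ be the symmetric $n$-linear form with $\widetilde P(t,\dots,t)=P(t)$.

For $u^1,\dots,u^n\in[0,\infty)^m$, put $L_j=\sum_iu^j_iK_i$. Convexity gives $|\sum\tau_jL_j|=P(\sum\tau_ju^j)$ for $\tau_j\ge0$, so
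$$V(L_1,\dots,L_n)=\widetilde P(u^1,\dots,u^n).$$
Hence $V$ is symmetric and Minkowski multilinear, and $V(K,\dots,K)=|K|$. It is translation invariant by (3). By (4) and (5), the mixed integral
$$V(f_1,\dots,f_n)=\int_0^1V\big(K_s(f_1),\dots,K_s(f_n)\big)\,ds\tag{6}$$
is symmetric and multilinear with respect to $\oplus$ and $\odot$, and
$$F(t)=\sum_{i_1,\dots,i_n=1}^m t_{i_1}\cdots t_{i_n}V(f_{i_1},\dots,f_{i_n}).$$
This recovers the representation formula [MR1, Proposition 11].

**Monotonicity.** *If $K_i\subset L_i$ for all $i$, then $b_d(K_1,\dots,K_m)\le b_d(L_1,\dots,L_m)$.*

Whether a set $S\subset\{1,\dots,N\}$ belongs to $\mathcal S$ depends only on $v_1,\dots,v_N$. The first $N$ coloured points chosen for the $K_i$ can be continued to a dense sequence for the $L_i$. So every finite partial sum of the series for $b_d(K_1,\dots,K_m)$ is part of a series for $b_d(L_1,\dots,L_m)$.

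**Positivity.** *$W_j(K)>0$ if and only if $\dim K\ge n-j$.*

We have $b_{(n-j,j)}(K,D)=\binom njW_j(K)$, and a cell contributing to this coefficient requires an $(n-j)$-simplex in $K$. Conversely, given such a simplex, begin the sequence with its vertices and those of a $j$-simplex in $D$ with complementary directions. Then $v_1,\dots,v_{n+2}$ are independent, so $\{1,\dots,n+2\}\in\mathcal S$, and this cell contributes positive volume.

## 4. Proof of Theorem B

For a body $K$ and $0\le j<n$, put
$$r_j(K)=\big(W_j(K)/\omega\big)^{1/(n-j)}.$$
By Section 3, $r_j$ is monotone and $1$-homogeneous, and its value on a ball is the radius. We cite one classical result [S, §§7.4 and 7.6].

> **Alexandrov's inequality.** For every body $K$ and $0\le k<l<n$, we have $r_k(K)\le r_l(K)$. If $r_k(K)>0$, equality holds if and only if $K$ is a ball.

Any proof of Theorem B must use or reprove this result, since it is the special case in which $\varphi$ is the gauge of a body containing $0$.

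### The inequality

Translate so that $\varphi(0)=0$. Put $p=n-k$ and $q=n-l$, so that $p>q\ge1$. Let $L_s=\{\varphi\le s\}=K_{g(s)}(f)$, and let $d\nu=-g'(s)\,ds$. This is a probability measure on $(0,\infty)$ with positive density. Changing variables in (6) gives
$$W_j(f)=\omega\int r_j(L_s)^{n-j}\,d\nu,\qquad W_j(g_\alpha)=\omega\int s^{n-j}\,d\nu.\tag{7}$$

Since $\varphi$ is convex and $\varphi(0)=0$, the sets $L_s$ increase with $s$ and the sets $L_s/s$ decrease. In particular $L_s\subset\max(1,s)L_1$, so the integrals in (7) are finite for $j=k,l$. Moreover, for $r(s)=r_k(L_s)$,
$$r(s)\text{ is non-decreasing and }r(s)/s\text{ is non-increasing}.\tag{8}$$
These two properties make $r$ continuous.

Let $c$ be the left side of (1). We may assume $c>0$. By (7),
$$\int r(s)^p\,d\nu=\int(cs)^p\,d\nu.\tag{9}$$
Hence $r(s_0)=cs_0$ for some $s_0>0$. Call this common value $b$. By (8),
$$cs\le r(s)\le b\quad(s\le s_0),\qquad b\le r(s)\le cs\quad(s\ge s_0).$$
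The function $\psi(u)=u^q-\frac qp\,b^{q-p}u^p$ strictly increases on $[0,b]$ and strictly decreases on $[b,\infty)$. Therefore
$$\psi(r(s))\ge\psi(cs),\quad\text{with equality only if }r(s)=cs.\tag{10}$$
Integrate (10). The $p$-th powers cancel by (9). Together with Alexandrov's inequality, this gives
$$\int r_l(L_s)^q\,d\nu\ \ge\ \int r(s)^q\,d\nu\ \ge\ c^q\int s^q\,d\nu.\tag{11}$$
By (7), this is (1).

### Equality

Suppose that equality holds and $c>0$. By (10) and (11), $r_l(L_s)=r_k(L_s)=cs$ for almost every $s$. So $L_s/s$ is a ball of radius $c$ for almost every $s$. Nested balls of equal radius coincide, so these are all one ball $B$, which contains $0$. Since $L_s/s$ is monotone in $s$, it follows that $L_s=sB$ for every $s>0$. This is case 1. Conversely, in case 1 both sides of (1) equal the radius of $B$, by (7).

If $c=0$, equality means $W_l(f)=0$. The sets $L_s$ increase to $\{f>0\}$. By (7) and the positivity criterion, $W_l(f)=0$ if and only if $\dim\{f>0\}<n-l$. This condition also forces $W_k(f)=0$, so we obtain exactly case 2. ∎

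**Example.** Let $\varphi$ be the gauge of $B=D+\frac12e_1$. Then $f=g\circ\varphi$ gives equality in (1). Its level sets are balls with distinct centres, so $f$ is not a translate of any $\lambda\odot g_\alpha$.
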